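\documentclass{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{titlesec}
\titleformat*{\section}{\centering\large\scshape}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{3pt}{}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{rke}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\newtheorem*{ththm}{Main Theorem}
\newcommand{\Kb}{\overline K}
\newcommand{\Or}{\mathscr O}
\newcommand{\m}{\mathfrak m}
\newcommand{\B}{\mathcal B}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\init}{\operatorname{in}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title{Truncations, Diskoids and Finite Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}
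\maketitle

\begin{abstract}
In one variable, residually transcendental valuations correspond to diskoids. We study this correspondence in $n$ variables, over a valued field of any rank. A valuation is the minimum on a semi-algebraic set if and only if it is residually transcendental. In rank one, this set can be taken to be a diskoid if and only if the graded algebra is finitely generated. Over every non-trivially valued field, diskoids fail to give all such valuations as soon as $n\ge2$. We also find all the polynomials along which the truncation of a valuation is a valuation.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $(K,\nu)$ be a valued field, and fix an extension of $\nu$, also written $\nu$, to an algebraic closure $\Kb$. There are two classical descriptions of the extensions of $\nu$ to a polynomial ring in one variable. One uses the key polynomials of MacLane and Vaqui\'e \cite{Mc,Va}, or their abstract version \cite{DMS}. The other uses the minimal pairs of Alexandru, Popescu and Zaharescu \cite{APZ}. Novacoski \cite{No} matched the two kinds of objects, and Bengu\c s-Lasnier \cite{BL} proved that they define the same valuations.

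Bengu\c s-Lasnier also conjectured a geometric form of this result. Every residually transcendental valuation $\mu$ should satisfy
\begin{equation}\label{min}
\mu(f)=\min_{x\in D}\nu(f(x))\quad\text{for all }f\in K[X]
\end{equation}
for a unique diskoid $D\subseteq\Kb$, a notion taken from R\"uth \cite{Ru}. He proved this when $\nu$ is henselian or of rank one. Nart and Novacoski \cite{NN} have since proved the conjecture for all valued fields, and extended it to other valuations in one variable. More recent work on key polynomials over the henselization, such as \cite{DM}, also concerns one variable.

We determine what becomes of the conjecture for $X=(X_1,\dots,X_n)$. We call $\mu$ \emph{residually transcendental} (RT) if its residual extension has transcendence degree $n$. A \emph{diskoid} is a non-empty bounded subset of $\Kb^n$ defined by finitely many inequalities $\nu(f_j(x))\ge\gamma_j$, with $f_j\in K[X]$. For a \emph{Laurent diskoid} we also allow one equality $\nu(h(x))=\beta$. When \eqref{min} holds, we say that $\mu$ is \emph{the minimum on} $D$. The largest set on which this can happen is
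\[\Delta(\mu)=\{x\in\Kb^n;\ \nu(f(x))\ge\mu(f)\text{ for all }f\in K[X]\}.\]

\begin{ththm}
Let $\nu$ be non-trivial, of any rank, and let $\mu$ be a valuation on $K[X_1,\dots,X_n]$ extending $\nu$.
\begin{enumerate}
\item The following are equivalent: $\mu$ is RT; $\mu$ is the minimum on a semi-algebraic set; $\mu$ is the minimum on a Laurent diskoid. The map $\mu\mapsto\Delta(\mu)$ is an order-reversing bijection from the RT valuations onto the polynomial hulls of these sets.
\item If $\mu$ is the minimum on a diskoid, then this diskoid is $\Delta(\mu)$, and $\gr_\mu K[X]$ is finitely generated over $\gr_\nu K$. Conversely, if $\nu$ has rank one, every RT valuation with finitely generated graded algebra is the minimum on a diskoid.
\item Every RT valuation is the minimum on a diskoid if and only if $n=1$.
\item If $n\ge2$ and $\nu$ is not of rank one, the converse in 2 fails. There is an RT valuation whose graded algebra is a polynomial ring and for which $\Delta(\mu)$ is not even semi-algebraic.
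\end{enumerate}
\end{ththm}

Thus the formula \eqref{min} holds in every dimension and characterises RT valuations. The bijection with diskoids fails for $n\ge2$ over every base field, and in rank one part 2 says exactly which valuations are lost. Up to the choice of equations, the case $n=1$ is the theorem of \cite{NN}.

Several parts of the argument have precedents. Over a complete field of rank one, Proposition~\ref{shilov} is the classical description of the Shilov boundary \cite[\S2.4]{Be}. Theorem~\ref{exist} is an analogue, over an arbitrary valued field, of a theorem of de Fernex, Ein and Ishii \cite{DEI} on divisorial valuations of complex varieties; see also \cite{Is}. Over algebraically closed fields, sets like $\Delta(\mu)$ and the maximum modulus principle appear in the theory of stably dominated types \cite{HL,Ha,Po}. Divisorial valuations whose graded algebra is not finitely generated are known from \cite{CGP} and \cite{MN}. Our first example combines a mechanism of Mondal and Netzer \cite{MN} with a gluing that generates an infinite equivalence relation, as in \cite{Ko}. The gluing makes it independent of the characteristic, so that it applies to $\mathbb Q_p$ and $\mathbb F_p((t))$.

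Before turning to diskoids, we remove the key polynomial hypothesis from the truncation theorem of \cite{BL}. Its conclusion holds for every monic $Q$ for which $\mu_Q$ is a valuation, and a numerical condition describes these $Q$ (Theorem~\ref{trunc}).

We leave two questions open. In higher rank we have no exact substitute for finite generation. In rank one we do not know whether $\Delta(\mu)$ is always semi-algebraic when $n=2$.

\section{Preliminaries}

\subsection{Valuations and graded algebras.}
Valuations on $K[X]$ are assumed to extend $\nu$ and to have trivial support. We write $\Phi(\mu)$ for the value group, $\kappa(\mu)$ for the residue field, $\gr_\mu$ for the graded algebra and $\init_\mu$ for initial forms. We set $k=\kappa(\nu|_K)$ and $\Phi=\nu(K^\times)$. A bar denotes a residue. We freely use the finiteness, conjugacy and weak approximation theorems for extensions of valuations \cite[Ch.~3]{EP}.

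We say that $\mu$ is \emph{monomial in} $g=(g_1,\dots,g_n)$ if
\[\mu\Big(\sum c_\alpha g^\alpha\Big)=\min_\alpha\{\nu(c_\alpha)+\mu(g^\alpha)\}\qquad(c_\alpha\in K).\]
Equivalently, the $\init_\mu g_i$ are algebraically independent over $\gr_\nu K$. We call $\mu$ \emph{Abhyankar} if it is monomial in some $n$ polynomials. This is the case of equality in Abhyankar's inequality.

A valuation is RT if and only if it is Abhyankar with values in $\mathbb Q\otimes\Phi$. One can then take $\mu(g_i)=0$. Since $K(X)/K(g)$ is finite, the field $\kappa(\mu)$ is finitely generated over $k$ and the group $\Phi(\mu)/\Phi$ is finite.

\subsection{Semi-algebraic sets.}
Let $(\Omega,\nu)$ be an algebraically closed, non-trivially valued extension of $K$. Denote its valuation ring, maximal ideal, residue field and value group by $\Or,\m,\kappa,\Lambda$. The main case is $\Omega=\Kb$. A subset of $\Omega^n$ is \emph{semi-algebraic} if it is a finite Boolean combination of sets $\{\nu(f)\ge\nu(g)\}$, with $f,g\in\Omega[X]$. Robinson's quantifier elimination gives the following facts \cite[\S2.1]{HHM}.
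\begin{itemize}
\item[(F1)] Projections of semi-algebraic sets are semi-algebraic. A semi-algebraic condition that has a solution in a valued extension of $\Omega$ has a solution in $\Omega$.
\item[(F2)] If $E$ is semi-algebraic and $f\in\Omega[X]$, then $\nu(f(E))\cap\Lambda$ is a finite union of points and of intervals with endpoints in $\Lambda\cup\{\pm\infty\}$.
\end{itemize}
We also use \emph{compactness}: if every finite part of a family of semi-algebraic conditions has a solution in $\Omega$, then the whole family has a solution in an ultrapower of $\Omega$.

\begin{defn}
For $E\subseteq\Omega^n$, put $\nu_E(f)=\min_{x\in E}\nu(f(x))$ when this minimum exists. We call $E$ \emph{irreducible} if $\nu_E$ is a valuation on $K[X]$. The \emph{polynomial hull} of $E$ is the set of points satisfying every inequality $\nu(f(x))\ge\gamma$, with $f\in K[X]$ and $\gamma\in\Lambda$, that holds on $E$.
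\end{defn}

Diskoids, Laurent diskoids and $\Delta(\mu)$ are defined in $\Omega^n$ as in the introduction, with radii in $\Lambda$. Since they are bounded, we always include the coordinates $X_i$ among the $f_j$.

\begin{rke}\label{hull}
If $\mu=\nu_E$, then the polynomial hull of $E$ is $\Delta(\mu)$, and $\mu=\nu_{\Delta(\mu)}$. A diskoid is its own hull. Hence an irreducible diskoid $D$ equals $\Delta(\nu_D)$.
\end{rke}

\section{Truncation along an Arbitrary Polynomial}

In this section $n=1$. For $Q$ monic and non-constant, write $f=\sum f_iQ^i$ with $\deg f_i<\deg Q$, and put $\mu_Q(f)=\min\mu(f_iQ^i)$. Fix a common extension $\overline\mu$ of $\mu$ and $\nu$ to $\Kb[X]$. A root $a$ of $Q$ is \emph{optimising} if it maximises $\overline\mu(X-a)$ among the roots. Let $\nu_{a,\delta}$ be the valuation of $\Kb[X]$ that is monomial in $X-a$ with value $\delta$.

We use the following result of \cite[\S2 and \S5]{BL}. Let $b$ have least degree over $K$ among the elements with $\nu(a-b)\ge\delta$, let $P$ be its minimal polynomial, and put $\rho=\nu_{a,\delta}|_{K[X]}$. Then $\rho=\rho_P$. Moreover, $\gr_\rho K[X]$ is a polynomial ring in $\init_\rho P$ over the subring formed from the polynomials of degree $<\deg P$.

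It is known that $\mu_Q$ can be a valuation without $Q$ being a key polynomial \cite{NS}. The condition below is modelled on Nart's criterion for minimal polynomials \cite[\S3]{Na1}.

\begin{thm}\label{trunc}
Let $Q$ be monic of degree $m\ge1$, with optimising root $a$, and let $\delta=\overline\mu(X-a)$. The following are equivalent.
\begin{enumerate}
\item $\mu_Q$ is a valuation.
\item $\mu_Q=\nu_{a,\delta}|_{K[X]}$.
\item $\mu(f)/\deg f\le\mu(Q)/m$ for every monic $f\in K[X]$ with $0<\deg f<m$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $\rho$ is a valuation with $\rho=\rho_P$, and let $f$ be monic and non-constant. The $P$-expansion of $f^{\deg P}$ has top term $P^{\deg f}$, so
\begin{equation}\label{weight}
\rho(f)/\deg f\le\rho(P)/\deg P.
\end{equation}
With $\rho=\mu_Q$ and $P=Q$ this gives $1\Rightarrow3$. The implication $2\Rightarrow1$ is clear.

Assume 3 and put $\rho=\nu_{a,\delta}|_{K[X]}$. Comparing linear factors gives $\rho\le\mu$ and $\rho(Q)=\mu(Q)$. We first show that $\rho=\mu$ in degrees $<m$. Otherwise, take $f$ monic of least degree with $\rho(f)<\mu(f)$. If $\deg r<\deg f$ and $\rho(qf+r)>\min\{\rho(qf),\rho(r)\}$, then
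\[\mu(r)=\rho(r)<\min\{\mu(qf),\mu(qf+r)\},\]
which is absurd. Hence $\rho=\rho_f$. Now \eqref{weight} gives $\mu(f)/\deg f>\rho(f)/\deg f\ge\mu(Q)/m$, contradicting 3.

It remains to show that $\rho=\rho_Q$. Take $b$ and $P$ as above, and put $e=\deg P$. If $e=m$, we can take $P=Q$ and we are done. If $e<m$, then 3 and \eqref{weight} give $e\rho(Q)=m\rho(P)$. Let $d(f)$ be the degree of $\init_\rho f$ in $\init_\rho P$. This degree is additive, and $d(f)\le(\deg f)/e$. The top term $P^m$ of the expansion of $Q^e$ has least value, so $d(Q)=m/e$. Therefore $\init_\rho r$ cannot cancel $\init_\rho(qQ)$ when $\deg r<m$. This gives $\rho=\rho_Q=\mu_Q$.
\end{proof}

\section{Diskoids in Several Variables}

A diskoid in one variable is a finite union of balls. In general, the balls are replaced by finitely many valuations.

Let $D\subseteq\Omega^n$ be a Laurent diskoid, whose equations may have coefficients in $\Omega$. Rescale the $f_j$ and $h$ so that all radii are $0$, and list the functions $f_j,h,1/h$ as $y_1,\dots,y_m$. They generate $\Omega[X,1/h]$, and $D=\{\nu(y_j)\ge0\text{ for all }j\}$. Let $S(D)$ be the set of valuations $\omega$ of $\Omega(X)$ extending $\nu$ such that
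\[\omega(y_j)\ge0\text{ for all }j\qquad\text{and}\qquad\operatorname{tr.deg}_\kappa\kappa(\bar y_1,\dots,\bar y_m)=n.\]

\begin{prop}\label{shilov}
The set $S(D)$ is finite and its members have values in $\Lambda$. For every $f\in\Omega[X]$, the minimum $\nu_D(f)$ exists and equals $\min_{\omega\in S(D)}\omega(f)$.
\end{prop}

\begin{proof}
Each $\omega\in S(D)$ extends the Gauss valuation in some $n$ of the $y_j$, and $\Omega(X)$ is finite over the field they generate. This proves the first assertion. Let $f\ne0$. By (F1), each value $\omega(f)$ is taken by $\nu(f)$ on $D$. So we must show that the minimum exists and is one of the $\omega(f)$.

The polynomial $f$ does not vanish identically on the non-empty open set $D$, and $\nu(f)$ is bounded below there. By (F2) it has an infimum in $\Lambda$. After rescaling $f$, this infimum is $0$. Suppose that it is not attained. By compactness, some point $\xi$ of an ultrapower satisfies $\nu(y_j(\xi))\ge0$, with $\nu(f(\xi))$ positive and smaller than every positive element of $\Lambda$. Divide the value group by the convex subgroup of elements that are infinitesimal with respect to $\Lambda$. The new valuation still extends $\nu$, the inequalities persist, and $f(\xi)$ now has value $0$. By (F1), the infimum is attained at some $x\in D$ after all.

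Consider the domain $\B=\Or[y_1,\dots,y_m,f]$. Evaluation at $x$ gives a closed point of the special fibre $\operatorname{Spec}\B/\m\B$ at which $f\ne0$. For an integral scheme, flat and of finite type over a valuation ring, every component of the special fibre has the dimension of the generic fibre \cite[14.3.10]{EGA}. Here that dimension is $n$. Let $\mathfrak p$ be the generic point of a component through our point, and let $\omega$ be a valuation of $\Omega(X)$ dominating $\B_{\mathfrak p}$. Then $\omega$ extends $\nu$, we have $\omega(f)=0$, and $\kappa(\bar y,\bar f)$ has transcendence degree $n$.

Suppose that $\bar f$ is transcendental over $\kappa(\bar y)$. Compose $\omega$ with a valuation of its residue field that is trivial on $\kappa(\bar y)$ and negative on $\bar f$. The result extends $\nu$, is non-negative on the $y_j$ and is negative on $f$. By (F1), this contradicts $\nu_D(f)=0$. Hence $\omega\in S(D)$.
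\end{proof}

We obtain a finite test for irreducibility. Its proof follows the graded algebra argument of \cite[\S5]{BL}.

\begin{corr}
A diskoid $D$ with equations over $K$ is irreducible if and only if all the members of $S(D)$ have the same restriction to $K[X]$. This restriction is then $\nu_D$, and it is Abhyankar.
\end{corr}

\begin{proof}
The condition is sufficient by Proposition~\ref{shilov}. Conversely, let $\mu=\nu_D$ be a valuation and let $\omega\in S(D)$. Then $\omega$ is monomial in some $n$ of the $f_j$, say $g$, with the corresponding radii $\gamma_j$ as values. Since $\mu\le\omega$ and $\mu(f_j)\ge\gamma_j$, the two valuations agree on $K[g]$. So the natural map $\gr_\mu K[X]\to\gr_\omega K[X]$ is injective on $\gr_\mu K[g]$. Its source is a domain algebraic over this subring, so the map is injective. Hence $\mu=\omega$ on $K[X]$.
\end{proof}

\section{The Geometric Interpretation}

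\subsection{Existence.}
The next theorem holds for any $\Omega$. It therefore also covers value transcendental valuations, and allows $\nu$ to be trivial on $K$.

\begin{thm}\label{exist}
Every Abhyankar valuation $\mu$ on $K[X]$ with values in $\Lambda$ is the minimum on a Laurent diskoid $D\subseteq\Omega^n$ with equations over $K$.
\end{thm}

\begin{proof}
Let $\mu$ be monomial in the polynomials $g_1,\dots,g_n$. Let $\mu=\mu_1,\dots,\mu_r$ be the extensions of $\mu|_{K(g)}$ to $K(X)$. By weak approximation, some $u\in K(X)$ has $\mu(u)=0$ and $\mu_i(u)<0$ for $i\ge2$. As $K(X)=K(g)[X]$, we can multiply $u$ by a non-zero element of $K[g]$ to get $p\in K[X]$ with
\[\mu_i(p)<\mu(p)\qquad(i\ge2).\]
For each $f\in\{X_1,\dots,X_n,p\}$, choose a non-trivial relation $\sum_la_lf^l=0$ with $a_l\in K[g]$. Let $h$ be the product of all the non-zero coefficients of these relations. Define $D$ by
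\[\nu(h)=\mu(h),\qquad\nu(g_i)\ge\mu(g_i),\qquad\nu(X_i)\ge\mu(X_i),\qquad\nu(p)\ge\mu(p).\]

Give $\Omega(g)$ the monomial valuation with values $\mu(g_i)$, and extend it to an algebraic closure. By conjugacy, some $K(g)$-embedding of $K(X)$ in this closure induces $\mu$. The image of $X$ is a point that satisfies the conditions defining $D$, and at which every $f\in K[X]$ has value $\mu(f)$. By (F1), $D$ is non-empty and $\nu_D\le\mu$.

By Proposition~\ref{shilov}, it remains to show that each $\omega\in S(D)$ restricts to $\mu$. Let $\hat g_i$ be $g_i$ divided by a constant of value $\mu(g_i)$. If $0\ne a\in K[g]$ and $c\in\Omega$ has value $\mu(a)$, then $a/c\in\Or[\hat g]$. In particular $\omega(a)\ge\mu(a)$. Since $\omega(h)=\mu(h)$, equality holds for each non-zero $a_l$.

Take one of our relations and write $f=cy$ with $\nu(c)=\mu(f)$. Divide the relation by a constant of value $\min_l\mu(a_lc^l)$. This gives an equation for $y$ with coefficients in $\Or[\hat g]$, one of which is a unit for $\omega$. Hence $\bar y$ is algebraic over the field generated over $\kappa$ by the residues of the $\hat g_i$. The residues of the rescaled $h^{\pm1}$ lie in that field. By the definition of $S(D)$, the residues of the $\hat g_i$ are therefore algebraically independent. Thus $\omega=\mu$ on $K(g)$, and $\omega|_{K(X)}$ is one of the $\mu_i$. Since $\omega(p)\ge\mu(p)$, it is $\mu$.
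\end{proof}

\subsection{The converse.}
From now on $\nu$ is non-trivial on $K$, and $\Omega=\Kb$ unless we say otherwise.

\begin{thm}\label{conv}
If $E\subseteq\Kb^n$ is semi-algebraic and irreducible, then $\mu=\nu_E$ is RT.
\end{thm}

\begin{proof}
At a point where a product of non-zero polynomials attains its minimum, each factor attains its own. By compactness, there is a point $\xi$ of an ultrapower that satisfies the conditions defining $E$ and has $\nu(f(\xi))=\mu(f)$ for all $f\in K[X]$.

Suppose that $\mu$ is not RT. Then for some $i$, the extension $K(\xi_1,\dots,\xi_i)/K(\xi_1,\dots,\xi_{i-1})$ is residually algebraic. Let $F$ be the algebraic closure of $K(\xi_1,\dots,\xi_{i-1})$ in the ultrapower. All values of $\mu$ lie in $\Lambda$, so $F(\xi_i)/F$ is a transcendental immediate extension. Hence $\{\nu(\xi_i-c);\ c\in F\}$ has no maximum.

Let $E'$ be the projection of $E$ to the first $i$ coordinates. Its fibre over $(\xi_1,\dots,\xi_{i-1})$ is defined by comparing the values of finitely many polynomials over $F$. Choose $\delta\in\Lambda$ and $c_0\in F$ such that
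\[\nu(\xi_i-c_0)>\delta>\nu(\xi_i-c)\]
for every root $c$ of a non-zero one of these polynomials. Then every $b$ with $\nu(b-\xi_i)\ge\delta$ lies in the fibre.

Take $0\ne f\in K[X_1,\dots,X_i]$ such that $Q(T)=f(\xi_1,\dots,\xi_{i-1},T)$ vanishes at $c_0$. The residue field is infinite, so we can choose $b\in F$ with $\nu(b-c_0)=\delta$ and $\nu(b-c)\le\delta$ for all roots $c$ of $Q$. For these roots we have $\nu(b-c)\le\nu(\xi_i-c)$, strictly when $c=c_0$. So $\nu(Q(b))<\mu(f)$. By (F1), $\nu(f)<\mu(f)$ at some point of $E'$, hence at some point of $E$. This is a contradiction.
\end{proof}

Theorems~\ref{exist} and~\ref{conv}, with Remark~\ref{hull}, prove part 1 of the Main Theorem.

\subsection{One variable.}
We now recover the case $n=1$, with equations over $K$ itself.

\begin{prop}\label{one}
If $n=1$ and $\mu$ is RT, then $\Delta(\mu)$ is a diskoid.
\end{prop}

\begin{proof}
Nart \cite[Theorem A]{Na2} proved that restriction from $K^h[X]$ to $K[X]$ is an isomorphism of the ordered sets of extensions of $\nu$ with values in a given divisible group, non-trivial supports allowed. Let $\mu^h$ correspond to $\mu$. By the henselian case \cite[\S6]{BL}, $\mu^h$ is the minimum on $D'=\{\nu(Q)\ge\mu^h(Q)\}$ for some $Q\in K^h[X]$.

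Suppose that a point $\xi$ of a valued extension of $\Kb$ satisfies $\nu(f(\xi))\ge\mu(f)$ for all $f\in K[X]$. Then $\nu(Q(\xi))\ge\mu^h(Q)$ by Nart's theorem. By compactness, finitely many of these inequalities already define a subset $D$ of $D'$. We get $\Delta(\mu)\subseteq D\subseteq D'\subseteq\Delta(\mu)$.
\end{proof}

\section{Diskoids and Finite Generation}

Let $\mu$ be RT. Let $R_\mu\subseteq\kappa(\mu)$ be the part of $\gr_\mu K[X]$ of degree $0$.

\begin{lm}\label{fg}
The algebra $\gr_\mu K[X]$ is finitely generated over $\gr_\nu K$ if and only if $R_\mu$ is integral over a finitely generated $k$-subalgebra. In that case there are $g_1,\dots,g_n\in K[X]$ of value $0$, with algebraically independent residues, such that $R_\mu$ is finite over $k[\bar g]$.
\end{lm}

\begin{proof}
Let $N=[\Phi(\mu):\Phi]$. If $b$ is homogeneous, then $b^N$ is the product of an element of $R_\mu$ and a homogeneous unit of $\gr_\nu K$. So if $\gr_\mu K[X]$ is finitely generated, it is integral over $(\gr_\nu K)[r_1,\dots,r_m]$ for some $r_j\in R_\mu$. Taking parts of degree $0$ shows that $R_\mu$ is integral over $k[r_1,\dots,r_m]$.

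Conversely, suppose that $R_\mu$ is integral over a finitely generated subalgebra. Since $\kappa(\mu)/k$ is finitely generated, $R_\mu$ is finitely generated, by finiteness of the integral closure. Noether normalisation gives the $g_i$. A homogeneous component containing $b\ne0$ embeds in $R_\mu$ by multiplication by $b^{N-1}$ and a unit, so it is a finite $R_\mu$-module. Up to units of $\gr_\nu K$ there are at most $N$ components.
\end{proof}

\begin{prop}\label{nec}
If $\mu$ is the minimum on a diskoid $D$, then $\gr_\mu K[X]$ is finitely generated.
\end{prop}

\begin{proof}
After taking powers and rescaling, $D=\{\nu(f_j)\ge0\text{ for all }j\}$ with $f_j\in K[X]$. Let $\mu(f)\ge0$, and suppose that $\bar f$ is not integral over $k[\bar f_1,\dots,\bar f_m]$. Then some valuation ring of $\kappa(\mu)$ contains this algebra but not $\bar f$. Its composite with $\mu$ extends $\nu$, is non-negative on the $f_j$ and is negative on $f$. By conjugacy it extends to $\Kb(X)$ compatibly with $\nu$. By (F1), $\nu(f)<0$ somewhere on $D$, a contradiction. Now apply Lemma~\ref{fg}.
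\end{proof}

\subsection{The rank one case.}
We do not assume that $K$ is complete, discretely valued or defectless.

\begin{thm}\label{rk1}
If $\nu$ has rank one, $\mu$ is RT and $\gr_\mu K[X]$ is finitely generated, then $\Delta(\mu)$ is a diskoid.
\end{thm}

\begin{proof}
Let $C$ be the completion of $\Kb$. In this proof $\Or,\m,\kappa$ refer to $C$. Take $g$ as in Lemma~\ref{fg}. Consider the valuations of $C(X)$ that extend both $\mu$ and $\nu$. They all induce the Gauss valuation on $F=C(g)$. They form a finite set $\{\omega_1,\dots,\omega_r\}$, which is non-empty as in the proof of Theorem~\ref{exist}. Put
\[\rho=\min_i\omega_i,\qquad\B=\{f\in C[X];\ \rho(f)\ge0\},\qquad\overline\B=\B/\m\B\subseteq W=\prod_i\kappa(\omega_i).\]

\emph{Step 1: $\overline\B$ is finite over $\kappa[\bar g]$.}
Let $\widehat K$ be the closure of $K$ in $C$, and let $K'$ be the algebraic closure of $\widehat K$ in $C$. On $\widehat K[X]$, every $\omega_i$ is the extension of $\mu$ by continuity, which has the same graded algebra as $\mu$. The automorphisms of $K'/\widehat K$ are isometries. They extend to $C$ and permute the $\omega_i$. Hence:
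\begin{equation}\label{minpol}
\text{the minimal polynomial over $\widehat K(X)$ of $f\in\B\cap K'[X]$ has its coefficients in $\B\cap\widehat K[X]$.}
\end{equation}
Since $K'$ is dense in $C$, the ring $\overline\B$ is integral over $R_\mu$, hence over $\kappa[\bar g]$. As $W$ is a product of finite extensions of $\kappa(\bar g)$, the claim follows. Choose $a_1,\dots,a_s\in\B$ whose residues generate $\overline\B$ as a $\kappa[\bar g]$-module, and put $P=\sum_l\Or[g]a_l$.

\emph{Step 2: $\B=P+t\B$ for some non-zero $t\in\m$.}
By the stability theorem of Grauert and Remmert, the Gauss valuation on $C(g)$ is defectless (see \cite[Theorem 1.1]{Ku}). Its value group is divisible. So the completion $L_i$ of $(C(X),\omega_i)$ has degree $[\kappa(\omega_i):\kappa(\bar g)]$ over the completion $\widehat F$. Thus $M=\prod_i\Or_{L_i}$ is a finite free $\Or_{\widehat F}$-module. Moreover $M/\m M=W$ and $\B=C[X]\cap M$.

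Choose $0\ne t_0\in\m$, dividing the residue characteristic $p$ if $p>0$. The ring $\Or/t_0$ contains a field, and its maximal ideal is nil. It has a coefficient field. Indeed, lift a transcendence basis of $\kappa$ to $\Or$, with compatible $p$-power roots if $p>0$. This embeds in $\Or/t_0$ a perfect field over which $\kappa$ is algebraic, and Hensel's lemma does the rest. Now $\Or_{\widehat F}/t_0$ is the localisation of $(\Or/t_0)[g]$ at its nilradical, which is $\kappa(\bar g)\otimes_\kappa\Or/t_0$. A basis of $M$ therefore gives an isomorphism of $\Or[g]$-modules
\[M/t_0M\cong W\otimes_\kappa\Or/t_0\]
that lifts the identity of $W$. The differences $a_l-\bar a_l\otimes1$ involve only finitely many elements of $\m$. Choose $t\in\m$ dividing these elements and $t_0$. The image of $P$ in $M/tM$ is then $\overline\B\otimes\Or/t$.

Let $W'$ be a complement of $\overline\B$ in the $\kappa$-vector space $W$, and let $f\in\B$. After subtracting an element of $P$, the image of $f$ in $M/tM$ is a finite sum $\sum w_j\otimes c_j$, with $w_j\in W'$ linearly independent. Suppose that it is non-zero, and let $c\in\Or$ lift a coefficient $c_j$ of least value. Then $\nu(c)<\nu(t)$. So $f/c$ lies in $\B$ and has a non-zero residue in $W'$, which is impossible. Hence $f\in t\B$.

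\emph{Step 3: finitely many inequalities over $C$.}
Let $B\subseteq\prod L_i$ be the completion of $C[X]$ for $\rho$. Iterating Step 2 shows that the $a_l$ generate $B$ as a module over the Tate algebra $C\langle g\rangle$. The ring $B$ is reduced and torsion-free over $C\langle g\rangle$. So all its minimal primes have coheight $n$.

Let $D_1\subseteq C^n$ be the Weierstrass domain defined by $\nu(X_i)\ge\mu(X_i)$, $\nu(g_i)\ge0$ and $\nu(a_l)\ge0$, and let $A$ be its affinoid algebra. The identity of $C[X]$ extends to a continuous map $A\to B$, which is surjective by the above. The completed local rings of $A$ at its maximal ideals are those of the ambient polydisc \cite[\S7.2.2]{BGR}. So $A$ is a finite product of regular domains of dimension $n$. The kernel of $A\to B$ is an intersection of minimal primes, so it is generated by an idempotent $e$.

Polynomials are dense in $A$. Choose $q\in C[X]$ and $\epsilon>0$ in $\Lambda$ such that $\nu(q-e)\ge\epsilon$ on $D_1$ and $\rho(q)\ge\epsilon$. If $x\in D_1$ and $\nu(q(x))\ge\epsilon$, then $e(x)=0$, so evaluation at $x$ factors through $B$. A $C$-algebra homomorphism from a Banach algebra to $C$ does not increase norms. Hence $\nu(f(x))\ge\rho(f)$ for all $f\in C[X]$.

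\emph{Step 4: descent to $K$.}
We have found finitely many $b_j\in\B$ with the following property. On the polydisc $\{\nu(X_i)\ge\mu(X_i)\}$, the inequalities $\nu(b_j)\ge0$ imply $\nu(f)\ge\rho(f)$ for all $f$. This property survives small changes in the coefficients of the $b_j$, so we may assume $b_j\in K'[X]$. By \eqref{minpol}, it also survives replacing each $b_j$ by the coefficients of its minimal polynomial, because $\Or$ is integrally closed. After another small change, $b_j\in K[X]$. These inequalities hold on $\Delta(\mu)$, and on the polydisc they imply all the inequalities defining it.
\end{proof}

Together with Remark~\ref{hull} and Theorem~\ref{exist}, Proposition~\ref{nec} and Theorem~\ref{rk1} prove part 2 of the Main Theorem.

\section{Two Valuations on the Plane}

\subsection{A birational chart.}
We write $X,Y$ for the first two variables. Fix $0\ne t\in K$ with $\nu(t)>0$. Let $s,z$ be indeterminates, and put
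\[q=s^2-s,\qquad X=q-\frac{tz}{q^2},\qquad Y=sX.\]
Then $K(X,Y)=K(s,z)$, and
\[Z:=\frac{Y^2-XY-X^3}{t}=z\Big(1-\frac{tz}{q^3}\Big)^2.\]
The monomials $X^iY^eZ^l$, with $i,l\ge0$ and $e\in\{0,1\}$, form a basis of $K[X,Y]$. Call $f\in\Kb[X,Y]$ \emph{primitive} if its coefficients in this basis lie in $\Or$ and one of them is a unit. Let $f_0\in\Kb[s,z]$ be obtained from the expansion of $f$ by replacing $X,Y,Z$ with $q,sq,z$. The polynomials $q^{i+e}s^e$ are monic of distinct degrees. So for $f$ primitive we have
\begin{equation}\label{chart}
f-f_0\in t\,\Or[s,z,1/q],\qquad\bar f_0\ne0,\qquad f_0(0,z)=f_0(1,z).
\end{equation}
Geometrically, the plane degenerates to the surface obtained from the $(s,z)$-plane by gluing the lines $s=0$ and $s=1$.

\subsection{A valuation with no diskoid.}
Put $\psi(U)=U^3-U^2$, and introduce the coordinates
\[U=s-z,\qquad T=z+\psi(s-z).\]
Then $z=T-\psi(U)$ and $s=U+z$, so $\mathbb Z[U,T]=\mathbb Z[s,z]$. The polynomial $q$ is monic of degree $6$ in $U$. Fix $r>0$ in $\Lambda$. Let $\mu$ be the valuation that is monomial in $(U,T)$, with
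\[\mu(U)=-r,\qquad\mu(T)=0.\]
It is RT. We use the same letter for the monomial valuation over $\Kb$.

\begin{lm}\label{few}
Let $f\in\Kb[X,Y]$ satisfy $\mu(f)\ge0$. In the basis $X^iY^eZ^l$, its constant coefficient has value $\ge0$ and all its other coefficients have value $\ge r$.
\end{lm}

\begin{proof}
We may assume that $f$ is not constant. Write $f=c+\lambda f^*$, where $f^*$ is primitive and has no constant term. Then $\bar f_0^*$ is not constant.

We claim that $\bar f_0^*\notin\kappa[T]$. On the lines $s=0$ and $s=1$, the function $T$ restricts to $z-z^2-z^3$ and $2z^2-z^3$. If $\bar f_0^*=G(T)$, then \eqref{chart} gives
\[G(z-z^2-z^3)=G(2z^2-z^3).\]
Let $m\ge1$ be the order of $G-G(0)$ at $0$. After subtracting $G(0)$, the left side has order $m$ at $z=0$, and the right side has order at least $2m$. This proves the claim, in every characteristic.

Write $f^*=N/q^j$ with $N\in\Or[U,T]$. Then $\overline N=\bar f_0^*q^j$ has degree $>6j$ in $U$. So some monomial of degree $>6j$ in $U$ has a coefficient of value $\nu(\lambda)$ in $cq^j+\lambda N$. As $\mu(q^j)=-6jr$, we get $0\le\mu(f)\le\nu(\lambda)-r$. The coefficient of $U^{6j}T^0$ in $cq^j+\lambda N$ must have value $\ge0$, which gives $\nu(c)\ge0$.
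\end{proof}

Let $\deg_U$ denote the degree of a rational function in $U$ over $K(T)$.

\begin{lm}\label{many}
The space $V=\{f\in K[X,Y];\ \deg_Uf\le45\}$ is infinite-dimensional.
\end{lm}

\begin{proof}
We have $\deg_Us=\deg_Uz=3$, $\deg_UX=6$, $\deg_UY=9$ and $\deg_U(Z-z)=-12$. Hence $Z+\psi(Y/X-Z)$ differs from $T$ by a function of negative degree. It follows that
\[Q=-t^3\big(Z+\psi(Y/X-Z)\big)\in K(X)[Y]\]
satisfies $\deg_UQ=0$. It is monic of degree $6$ in $Y$. For $0\le i\le5$, the polynomial $Y^iQ^j$ is monic of degree $6j+i$ in $Y$, and $\deg_U(Y^iQ^j)\le45$.

Start from $Q^N$ and go through the powers $Y^{6j+i}$ below $Y^{6N}$ in decreasing order. At each step subtract $cY^iQ^j$, where $c\in K(X)$ is the proper fractional part of the current coefficient of $Y^{6j+i}$. Each non-zero $c$ has $\deg_Uc<0$. We end with an element of $V$ that is monic of degree $6N$ in $Y$.
\end{proof}

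For $n>2$, extend $\mu$ so that it is monomial in $(U,T,X_3,\dots,X_n)$, with $\mu(X_i)=0$ for $i\ge3$.

\begin{thm}\label{cex}
For $n\ge2$, the RT valuation $\mu$ on $K[X_1,\dots,X_n]$ is not the minimum on any diskoid, even if the equations may have coefficients in $\Kb$.
\end{thm}

\begin{proof}
Suppose that $\mu=\nu_D$ on $K[X_1,\dots,X_n]$, where $D=\{\nu(f_j)\ge0\text{ for all }j\}$. Some $\omega\in S(D)$ restricts to $\mu$. Otherwise, choose $f_\omega$ over $K$ with $\omega(f_\omega)>\mu(f_\omega)$ for each $\omega$; the product of the $f_\omega$ would contradict Proposition~\ref{shilov}. Algebraic independence of residues persists over $\kappa$, so this $\omega$ is the monomial valuation $\mu$ over $\Kb$. Hence $\mu(f_j)\ge0$. Setting $X_3=\dots=X_n=0$ preserves these inequalities, so we may assume $n=2$.

Let $d\ge1$ bound $2i+3e+l$ for all the basis monomials occurring in the $f_j$, and put $\epsilon=r/d$. Let $\eta$ be the valuation of $\Kb(s,z)$ that is monomial in $(s,z)$, with $\eta(s)=\eta(z)=-\epsilon$. Then
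\[\eta(X)=-2\epsilon,\qquad\eta(Y)=-3\epsilon,\qquad\eta(Z)=-\epsilon.\]
By Lemma~\ref{few}, $\eta(f_j)\ge0$ for all $j$.

By Gaussian elimination over the valuation ring, an $m$-dimensional subspace of $V$ contains $m$ primitive elements whose reductions are linearly independent. By Lemma~\ref{many}, there is therefore a primitive $f\in V$ such that $\bar f_0$ has total degree $>45d$ in $(s,z)$. Write $f=N/q^j$ with $N\in\Or[U,T]=\Or[s,z]$. Since $\deg_UN\le6j+45$, we have $\mu(f)\ge-45r$. Since $\overline N=\bar f_0q^j$, we have
\[\eta(f)\le-\epsilon\deg\bar f_0<-45r.\]
By (F1), there is a point of $D$ at which $\nu(f)<\mu(f)$. This is a contradiction.
\end{proof}

Theorem~\ref{cex} and Proposition~\ref{one} prove part 3 of the Main Theorem. In rank one, Theorem~\ref{rk1} shows that the graded algebra of this valuation is not finitely generated.

\subsection{The higher rank case.}
Suppose that $\nu$ is not of rank one. We can choose $\epsilon>0$ in $\Lambda$ and $t\in K$ so that $\nu(t)>H$, where $H$ is the convex subgroup of $\Lambda$ generated by $\epsilon$. Now let $\mu$ be monomial in $(s,z,X_3,\dots,X_n)$, with $\mu(s)=\epsilon$ and all the other values $0$. It is RT. The next result is part 4 of the Main Theorem.

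\begin{thm}
The algebra $\gr_\mu K[X_1,\dots,X_n]$ is a polynomial ring in $n$ variables over $\gr_\nu K$, but $\Delta(\mu)$ is not semi-algebraic.
\end{thm}

\begin{proof}
The variables $X_3,\dots,X_n$ only add free generators to the graded algebra. The section of $\Delta(\mu)$ by $X_3=\dots=X_n=0$ is the corresponding set for $n=2$. So we may assume $n=2$.

Let $f\in K[X,Y]$ be primitive. Since $\mu(q)=\epsilon$, \eqref{chart} gives $\mu(f_0)\in H$ and $\mu(f-f_0)>H$. Hence $\init_\mu f=\init_\mu f_0$. As $\init_\mu X=-\init_\mu s$ and $\init_\mu Z=\init_\mu z$, the graded algebra is $(\gr_\nu K)[\init_\mu s,\init_\mu z]$.

For $\delta\in\m$, put $b=1+\delta$ and $x_\delta=(b^2-b,\,b^3-b^2)$. Then $Z(x_\delta)=0$ and $f(x_\delta)=f_0(b,0)$. Suppose that $\nu(\delta)>H$. Modulo $\delta$ we have $f_0(b,0)\equiv f_0(1,0)=f_0(0,0)$, and $\nu(f_0(0,0))\ge\mu(f_0)$. So $\nu(f(x_\delta))\ge\mu(f)$ for all primitive $f$, and $x_\delta\in\Delta(\mu)$.

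Suppose instead that $\nu(\delta)\in H$. For each $N$ there is a primitive $f$ with $f_0=qs^N$. It has $\mu(f)=(N+1)\epsilon$ and $\nu(f(x_\delta))=\nu(\delta)$. Taking $N$ large gives $x_\delta\notin\Delta(\mu)$.

Thus $\{\delta\in\m;\ x_\delta\in\Delta(\mu)\}=\{\delta;\ \nu(\delta)>H\}$. The values of this set have no infimum in $\Lambda$. By (F2), it is not semi-algebraic, and so neither is $\Delta(\mu)$.
\end{proof}

\end{document}
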